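\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\operatorname*{\mathbf{Pr}}}
\newcommand{\Ex}{\operatorname*{\mathbf{E}}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\widetilde{O}}

\title{Approximately Counting Knapsack Solutions\\ with Pairwise Independent Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ item weights and a capacity, \#Knapsack asks how many subsets of the items fit within the capacity. [Feng and Jin, SODA 2025] showed that this number can be $(1\pm\eps)$-approximated by a randomized algorithm in $\tO(n^{1.5}\eps^{-2})$ time. Their proof is long, and so are the proofs of the faster algorithms found since.

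We give a self-contained proof of their theorem in about two pages. The algorithm averages one function over random subsets, and it rests on two ideas:
\begin{itemize}
\item As in [Jin, Park, and Saha, 2026], we draw the subsets from an exponentially tilted product distribution. Then $O(n\eps^{-2})$ pairwise independent samples suffice, and only their total weights are needed.
\item We show that for \emph{every} product distribution, the total weights of $n$ pairwise independent samples can be generated in $O(n^{1.5})$ expected time. The samples are the points of a finite plane, and an item is added to a whole line of samples at once.
\end{itemize}
The second idea removes the need for rounded weights, counting tables, convolution, weight classes, and a separate treatment of tiny items.
\end{abstract}

\section{Introduction}

Counting the vertices of the Boolean cube that lie in a half-space is a basic \#P-hard problem. In its combinatorial form, called \emph{\#Knapsack}, the input consists of an integer capacity $T>0$ and integer weights $0\le W_1,\dots,W_n\le T$, and the goal is to find the size of
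\[
\Omega:=\Big\{X\subseteq[n] : \sum_{i\in X}W_i\le T\Big\}.
\]
A fully polynomial-time randomized approximation scheme (FPRAS) also receives $\eps\in(0,1)$. In time polynomial in the input size and $1/\eps$, it returns a number $\tilde Z$ with
\[
\Pr\big[(1-\eps)|\Omega|\le \tilde Z\le(1+\eps)|\Omega|\big]\ge 2/3 .
\]

Morris and Sinclair~\cite{MS04} obtained the first FPRAS by analyzing a random walk on $\Omega$. Dyer~\cite{Dyer03} used randomized rounding and dynamic programming to reach $\tO(n^{2.5}+n^2\eps^{-2})$ time. Deterministic schemes are also known~\cite{GKMSVV11,GMW18,JPS26a}, with running times that are more than quadratic in $n$.

Feng and Jin~\cite{FJ25} broke the quadratic barrier with an $\tO(n^{1.5}\eps^{-2})$-time FPRAS. They combine Dyer's method with structural lemmas on weight classes, a tree of rounded samplers, a modified algorithm for bounded monotone $(\max,+)$-convolution, and a second phase for tiny items. Jin, Park, and Saha~\cite{JPS26b} improved the time to $\tO(n\eps^{-2})$. They keep the weight classes and the tree of rounded counting tables, and speed up the convolutions by exponential tilting. Chen, Ma, Mao, and Zhang~\cite{CMMZ26} obtained $O_\delta(n+\eps^{-1-\delta})$ time for every fixed $\delta>0$, using tilting, Fourier analysis, an inverse Littlewood--Offord theorem, and lattice reduction. Each of these three proofs takes dozens of pages, which leads us to ask:
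\begin{center}
\emph{Is there an elementary reason why \#Knapsack can be approximated in subquadratic time?}
\end{center}

\subsection{Our results}

We give a short and elementary proof of the theorem of Feng and Jin.

\begin{theorem}[{\cite[Theorem 1.1]{FJ25}}]\label{thm:main}
\#Knapsack has an FPRAS with worst-case running time
\[
O\Big(\frac{n^{1.5}}{\eps^2}\polylog\Big(\frac n\eps\Big)\Big).
\]
\end{theorem}

The model is that of~\cite{FJ25}: a word-RAM with $O(\log(n/\eps))$-bit words, in which each input integer occupies one word. For longer input integers the bound grows by a factor $O(\log T)$, as it does there.

Our contribution is the simplicity of the proof; we do not match the faster bounds of~\cite{JPS26b,CMMZ26}. The only outside facts we use are the inequalities of Markov and Chebyshev, Bertrand's postulate, and the efficient evaluation of $\exp$ and $\ln$. The proof has two parts.
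\begin{itemize}
\item The first part reduces the problem to estimating a mean of size $\Omega(1/n)$. It is due to Jin, Park, and Saha~\cite[Lemmas 3.1 and 3.2]{JPS26b}, and a version appears in~\cite[Section 2.2]{CMMZ26}. We prove it in full (Lemmas~\ref{lem:exist} and~\ref{lem:search}).
\item The second part is a batch sampler for arbitrary product distributions (Lemma~\ref{lem:batch}), which to our knowledge is new. It lets us estimate that mean directly, in place of all the remaining machinery of the earlier algorithms.
\end{itemize}

\subsection{Technical overview}

\subsubsection{Exponential tilting}
A uniformly random subset may be exponentially unlikely to lie in $\Omega$. The classical remedy~\cite{Sie76} is to give each subset a probability that decays exponentially with its weight, and to correct for this bias in the estimator. The items are then still chosen independently. For a suitable rate of decay, $|\Omega|$ equals an explicit number times the mean of a $[0,1]$-valued function of the total weight, and this mean is $\Omega(1/n)$. So $O(n\eps^{-2})$ samples suffice. Drawing them one by one would take quadratic time.

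\subsubsection{Sharing work among the samples}
Chebyshev's inequality only requires the samples to be pairwise independent~\cite{CG89}. Jin, Park, and Saha~\cite[Lemma 7.2]{JPS26b} already exploit this in one step of their algorithm. They compute the weights of many pairwise independent \emph{uniform} subsets of the light items by a Walsh--Hadamard transform, and then adjust these subsets to agree with samples drawn from their counting tables. We instead sample the \emph{biased} distribution itself, on all items at once.

Take a prime $q\approx\sqrt n$ and index the samples by the points of the plane $\F_q^2$. Each item picks a random affine function on the plane and joins the samples at which this function is below a threshold. This is the usual way to obtain biased pairwise independent bits from hashing~\cite{CW79,Luby86}. The point is that these samples form a union of parallel lines. The item can therefore write its weight on at most $q$ lines instead of $q^2$ points, and at the end each point reads the $q+1$ lines through it. A threshold only gives probabilities that are multiples of $1/q$, so we supply the remainder by tossing coins on one more line. The cost is $O(\sqrt n)$ per item and $O(\sqrt n)$ per sample.

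\subsection{Open problems}
Can the running time in Lemma~\ref{lem:batch} be reduced to $\tO(n+q^2)$? With the rest of our proof unchanged, this would give the $\tO(n\eps^{-2})$ bound of~\cite{JPS26b}.

\subsection*{Paper Organization}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:structure} shows that a good tilt exists. Section~\ref{sec:primitives} explains how to find it and how to sample in batches. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations and assumptions}\label{sec:arith}
We assume $n\ge2$, and let $\tO(\cdot)$ hide factors polynomial in $\log(n/\eps)$. For $X\subseteq[n]=\{1,\dots,n\}$ put $W_X:=\sum_{i\in X}W_i$. We also use the normalized weights $w_i:=W_i/T\in[0,1]$ and $w(X):=W_X/T$. Thus $X\in\Omega$ if and only if $w(X)\le1$.

Weights are added and compared exactly. Their sums are at most $nT$ and fit in $O(1)$ words. The only other operation on weights is to take the first $O(\log(n/\eps))$ bits of a ratio $W/T\in[0,1]$. Each of these operations becomes at most $O(\log T)$ times slower if the input integers do not fit in a word. We count a random word as one step; charging for each random bit would cost a logarithmic factor.

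The functions $e^{-x}$, $1/(1+e^x)$ and $\ln(1+e^{-x})$ are $1$-Lipschitz for $x\ge0$, and can be evaluated to $k$ bits in time polynomial in $k$ and the length of $x$ (see~\cite[Chapter 4]{BZ10}). We only need them at points $x=\lambda W/T$, where $0\le W\le T$ and $\lambda\in[0,n]$ has $O(\log n)$ bits. Each evaluation with additive error $(\eps/n)^{O(1)}$ thus takes $\tO(1)$ time. The output is a floating-point number.

\subsection{Probability background}
Let $Y_1,\dots,Y_N\in[0,1]$ be pairwise independent with common mean $\nu>0$. Each has variance at most $\Ex[Y_j^2]\le\nu$, so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr\Big[\Big|\frac1N\sum_{j=1}^N Y_j-\nu\Big|>\delta\nu\Big]\le\frac1{\delta^2\nu N}\qquad\text{for all }\delta>0.
\end{equation}

The \emph{product distribution with marginals $p_1,\dots,p_n$} selects each $i\in[n]$ independently with probability $p_i$. If every marginal changes by at most $\eta$, then the mean of a $[0,1]$-valued function changes by at most $n\eta$, as one sees by coupling the items one at a time.

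\section{Structural properties of the tilted distribution}\label{sec:structure}

For $\lambda\ge0$, let $\pi_\lambda$ be the product distribution with marginals $p_i(\lambda):=1/(1+e^{\lambda w_i})$. Multiplying out the probabilities gives
\begin{equation}\label{eq:pi}
\pi_\lambda(X)=\frac{e^{\lambda(1-w(X))}}{M(\lambda)},\qquad\text{where}\quad M(\lambda):=e^{\lambda}\prod_{i=1}^n\big(1+e^{-\lambda w_i}\big).
\end{equation}
Define $f_\lambda(X):=e^{-\lambda(1-w(X))}$ for $X\in\Omega$, and $f_\lambda(X):=0$ for $X\notin\Omega$. This function takes values in $[0,1]$ and depends only on $W_X$. By~\eqref{eq:pi}, each solution contributes exactly $1/M(\lambda)$ to its mean, so
\begin{equation}\label{eq:mean}
\Ex_{X\sim\pi_\lambda}[f_\lambda(X)]=\frac{|\Omega|}{M(\lambda)}.
\end{equation}

The next lemma says that this mean can be made large. Its proof is the Efron--Stein argument of~\cite[Section 2.2]{CMMZ26}, written as a walk between two samples.

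\begin{lemma}[Good tilt, {\cite[Lemma 3.1]{JPS26b}}]\label{lem:exist}
Some $\lambda\in[0,n]$ satisfies $M(\lambda)\le4n|\Omega|$.
\end{lemma}

\begin{proof}
If $\pi_0(\Omega)\ge1/2$, then $M(0)=2^n\le2|\Omega|$ and we are done. So assume $\pi_0(\Omega)<1/2$. Since $xe^{-x}\le1/e$, the expected value of $w(X)$ under $\pi_n$ is at most $\sum_iw_ie^{-nw_i}\le1/e$. Markov's inequality gives $\pi_n(\Omega)>1/2$. By continuity, we can fix $\lambda\in[0,n]$ with $\pi_\lambda(\Omega)=1/2$.

For $j\in[n]$, let
\[
B_j:=\{A\subseteq[n] : A\notin\Omega\text{ and }A\setminus\{j\}\in\Omega\}.
\]
Every $A\in B_j$ contains $j$, so deleting $j$ maps $B_j$ injectively into $\Omega$. Every $A\in B_j$ also has $w(A)>1$, so $\pi_\lambda(A)\le1/M(\lambda)$ by~\eqref{eq:pi}. Hence $\pi_\lambda(B_j)\le|\Omega|/M(\lambda)$.

Draw $X,Y\sim\pi_\lambda$ independently. For $0\le j\le n$, let $Z_j$ agree with $Y$ on the first $j$ items and with $X$ on the others. Each $Z_j$ has distribution $\pi_\lambda$. With probability $1/4$ we have $Z_0=X\in\Omega$ and $Z_n=Y\notin\Omega$. In that case some $j$ has $Z_{j-1}\in\Omega$ and $Z_j\notin\Omega$. As $Z_j\setminus\{j\}\subseteq Z_{j-1}$, this implies $Z_j\in B_j$. A union bound gives
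\[
\frac14\le\sum_{j=1}^n\pi_\lambda(B_j)\le\frac{n|\Omega|}{M(\lambda)}.\qedhere
\]
\end{proof}

\section{Basic algorithmic primitives}\label{sec:primitives}

\subsection{Finding the tilt}
As in~\cite[Lemma 3.2]{JPS26b}, we find a good tilt by approximately minimizing the convex function $\ln M$.

\begin{lemma}[Search]\label{lem:search}
In $\tO(n)$ time, we can compute an $O(\log n)$-bit number $\lambda\in[0,n]$ with $M(\lambda)\le30n|\Omega|$.
\end{lemma}

\begin{proof}
Let $g:=\ln M$. Its derivative $g'(\lambda)=1-\sum_iw_ip_i(\lambda)$ is non-decreasing and has absolute value at most $n$. Start with $[\alpha,\beta]=[0,n]$, and evaluate $g'$ at the midpoint with additive error at most $1/n$. If the result is negative, move $\alpha$ to the midpoint; otherwise move $\beta$ there. After $O(\log n)$ such steps, each taking $\tO(n)$ time, we have $\beta-\alpha\le1/n$. Return $\alpha$.

Either $\alpha=0$ or $g'(\alpha)\le1/n$, so by convexity $g\ge g(\alpha)-1$ on $[0,\alpha]$. Likewise, either $\beta=n$ or $g'(\beta)\ge-1/n$, so $g\ge g(\beta)-1$ on $[\beta,n]$. On $[\alpha,\beta]$ the function $g$ varies by at most $1$. Hence $g\ge g(\alpha)-2$ on all of $[0,n]$, and Lemma~\ref{lem:exist} gives $M(\alpha)\le4e^2n|\Omega|\le30n|\Omega|$.
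\end{proof}

\subsection{Pairwise independent batch sampler}

\begin{lemma}[Batch sampler]\label{lem:batch}
Let $q=O(n)$ be a prime, and let $\pi$ be a product distribution whose marginals $p_1,\dots,p_n\in[0,1)$ are given as $O(\log(n/\eps))$-bit binary fractions. In expected time $O(nq+q^3)$, we can generate the exact weights $W_{X_s}$ of $q^2$ pairwise independent random sets $X_s$, each with distribution $\pi$.
\end{lemma}

\begin{proof}
Identify $\F_q$ with $\{0,1,\dots,q-1\}$, and index the sets by the points $s\in\F_q^2$. For each item $i$, let $k_i:=\lfloor qp_i\rfloor$, and choose an affine function
\[
h_i(x,y):=a_ix+b_iy+c_i \pmod q
\]
with independent uniform coefficients $a_i,b_i,c_i\in\F_q$. Define the sets as follows:
\begin{itemize}
\item if $h_i(s)<k_i$, then $i\in X_s$;
\item if $h_i(s)>k_i$, then $i\notin X_s$;
\item if $h_i(s)=k_i$, then $i\in X_s$ with probability $qp_i-k_i$, as decided by a fresh coin.
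\end{itemize}

\paragraph{Distribution.}
Since $h_i(s)$ is uniform, $\Pr[i\in X_s]=k_i/q+(qp_i-k_i)/q=p_i$. For distinct points $s$ and $t$, the linear map $(a_i,b_i,c_i)\mapsto(h_i(s),h_i(t))$ is onto $\F_q^2$, so $h_i(s)$ and $h_i(t)$ are independent. Different items use independent randomness. The $2n$ events $i\in X_s$ and $i\in X_t$, for $i\in[n]$, are therefore mutually independent. That is, $X_s$ and $X_t$ are independent samples from $\pi$.

\paragraph{Computing the weights.}
The $q^2+q$ lines of $\F_q^2$ fall into $q+1$ parallel classes: one for each slope in $\F_q$, and the vertical class. Each class partitions the plane into $q$ lines. Assign to item $i$ the class of slope $-a_i/b_i$ if $b_i\ne0$, and the vertical class if $b_i=0$. Then $h_i$ is constant on every line of that class.

Keep a counter $C[L]$ for each line $L$ and a counter $C[s]$ for each point $s$, all initially zero. For each item $i$, go through the $q$ lines $L$ of its class:
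\begin{itemize}
\item if $h_i<k_i$ on $L$, add $W_i$ to $C[L]$;
\item if $h_i=k_i$ on $L$, visit each point $s\in L$, toss its coin, and add $W_i$ to $C[s]$ if $i\in X_s$.
\end{itemize}
Exactly one line of the class of $i$ passes through a given point $s$. So item $i$ adds $W_i$ to the right-hand side below if $i\in X_s$, and adds nothing otherwise:
\begin{equation}\label{eq:read}
W_{X_s}=C[s]+\sum_{L\ni s}C[L].
\end{equation}

\paragraph{Running time.}
Item $i$ takes $O(q)$ time to find its class and scan its lines. It visits a point $s$ only when $h_i(s)=k_i$, which has probability $1/q$, so it visits $q$ points in expectation. The items therefore take $O(nq)$ expected time in total. Evaluating~\eqref{eq:read} at all $q^2$ points takes $O(q^3)$ time.
\end{proof}

\section{Main algorithm (proof of Theorem~\ref{thm:main})}\label{sec:main}

Let $q$ be the smallest prime with $q\ge\sqrt n$. By Bertrand's postulate $q=O(\sqrt n)$, and trial division finds it in $O(n)$ time. Set $R:=\lceil1600/\eps^2\rceil$ and $\eta:=\eps/(600n^2)$. The algorithm has three steps.
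\begin{enumerate}
\item Compute $\lambda$ by Lemma~\ref{lem:search}. Approximate each $p_i(\lambda)$ within $\eta$ by an $O(\log(n/\eps))$-bit fraction in $[0,1)$, and let $\tilde\pi$ be the product distribution with these marginals.
\item Run Lemma~\ref{lem:batch} on $\tilde\pi$ independently $R$ times. This yields the weights of $N:=Rq^2\ge Rn$ pairwise independent samples from $\tilde\pi$.
\item For each sample $X$, use $W_X$ to compute, deterministically, a value $\tilde f(X)\in[0,1]$ within $\eta$ of $f_\lambda(X)$. The test $W_X\le T$ in this computation is exact. Let $F$ be the average of the $N$ values. Output $M(\lambda)\cdot F$, evaluated with relative error at most $\eps/10$.
\end{enumerate}

\paragraph{Correctness.}
Let $\mu:=|\Omega|/M(\lambda)$, which is at least $1/(30n)$ by Lemma~\ref{lem:search}. Let $\nu$ be the mean of $\tilde f$ under $\tilde\pi$. By~\eqref{eq:mean}, the mean of $f_\lambda$ under $\pi_\lambda$ is $\mu$, so
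\[
|\nu-\mu|\le n\eta+\eta\le\frac{\eps}{300n}\le\frac{\eps\mu}{10}.
\]
In particular $\nu\ge1/(40n)$. Applying~\eqref{eq:cheb} with $\delta=\eps/2$ gives
\[
\Pr\Big[|F-\nu|>\frac{\eps\nu}2\Big]\le\frac{4}{\eps^2\nu N}\le\frac{160}{\eps^2R}\le\frac1{10}.
\]
Hence, with probability at least $9/10$, the output is $M(\lambda)\mu=|\Omega|$ times a factor between $(1-\eps/10)^2(1-\eps/2)\ge1-\eps$ and $(1+\eps/10)^2(1+\eps/2)\le1+\eps$.

\paragraph{Running time.}
By Section~\ref{sec:arith}, Step~1 takes $\tO(n)$ time and Step~3 takes $\tO(N+n)=\tO(n\eps^{-2})$ time, including the evaluation of $M(\lambda)$ from its logarithm. Step~2 takes expected time $O(R(nq+q^3))=O(n^{1.5}\eps^{-2})$. We abort and output $0$ if Step~2 exceeds ten times this bound, which by Markov's inequality happens with probability at most $1/10$. The algorithm then succeeds with probability at least $4/5>2/3$, and its worst-case running time is
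\[
O\big(n^{1.5}\eps^{-2}\big)+\tO\big(n\eps^{-2}\big).
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
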